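\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\con}{\mathfrak c}
\newcommand{\sub}{\subseteq}
\newcommand{\MA}{\mathsf{MA}}

\title{A short route through three problems of Koszmider}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cabello S\'anchez, Castillo, Marciszewski, Plebanek and Salguero-Alarc\'on proved that, under $\MA(\kappa)$, all almost disjoint families $\cA$ of size $\kappa$ give the same Banach space $C(K_\cA)$ up to isomorphism, that this space is isomorphic to its square, and that families of size $\con$ give $2^\con$ different spaces. We present a short, self-contained proof. Martin's axiom serves only to choose a sequence of sets of integers with at most two elements each, and the isomorphism is then given by a formula.
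\end{abstract}

\maketitle

\section{Introduction}

An almost disjoint family $\cA$ of infinite subsets of $\omega$ determines a scattered compactum $K_\cA$. Three of the questions raised by Koszmider in \cite{kosz} ask how much the Banach space $C(K_\cA)$ depends on $\cA$. With their original numbers, they are:

\begin{itemize}
\item \textbf{Problem 3} Under $\MA$, does $|\cA|$ determine $C(K_\cA)$ up to isomorphism when $|\cA|<\con$?
\item \textbf{Problem 4} Under $\MA$, must $C(K_\cA)$ be isomorphic to its square when $|\cA|<\con$?
\item \textbf{Problem 5} Can families of equal size give nonisomorphic spaces?
\end{itemize}

Marciszewski and Pol \cite{marcpol} settled Problem 5. All three answers are contained in the main result of Cabello S\'anchez, Castillo, Marciszewski, Plebanek and Salguero-Alarc\'on \cite[Theorem 1.1]{sailing}, which is the theorem proved here. The symbol $\simeq$ denotes isomorphism of Banach spaces.

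\begin{theorem}\label{main} Let $\cA$ and $\cB$ range over almost disjoint families on $\omega$.
\begin{enumerate}[(a)]
\item If $\MA(\kappa)$ holds and $|\cA|=|\cB|=\kappa$, then $C(K_\cA)\simeq C(K_\cB)$.
\item If $\MA(\kappa)$ holds and $|\cA|=\kappa$, then $C(K_\cA)\simeq C(K_\cA)\oplus C(K_\cA)$.
\item The spaces $C(K_\cA)$ with $|\cA|=\con$ fall into $2^\con$ isomorphism classes.
\end{enumerate}
\end{theorem}

Two approaches to (a) and (b) are available. The proof in \cite{sailing} is homological. Its weight is carried by the theorem of Marciszewski and Plebanek \cite[Corollary 5.3]{maple} that, under $\MA(\kappa)$, every twisted sum of $c_0$ and $C(K_\cA)$ is trivial when $|\cA|=\kappa$. That theorem depends in turn on extension operators for dual balls, on norm estimates for common extensions of signed measures, and on a partial order of measures on finite Boolean algebras; see also Correa and Tausk \cite{CT}.

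The second approach, due to Koszmider and Rojek \cite{KR}, is the closest to ours. Using Martin's axiom for $\sigma$-linked orders, they construct a block diagonal automorphism of $\ell_\infty$ which carries one copy of $c_0(\kappa)$ in $\ell_\infty/c_0$ onto another. The blocks must be invertible, with uniform bounds on them and on their inverses, and they are obtained from a lemma of Bourgain and Tzafriri. Koszmider and Rojek point out that their method gives a matrix mapping one Johnson--Lindenstrauss space onto another, and that the Bourgain--Tzafriri lemma can be avoided in that case. They also note that an operator sending one family to the other is already present in \cite{maple}. Both \cite{maple} and \cite{KR} prove more than Theorem \ref{main} requires, and we do not recover their general results.

The simplification offered here is Lemma \ref{two}. It produces an operator sending one family to the other modulo $c_0$, whose matrix consists of zeros and ones, with at most two ones in each row. Since this operator need not be invertible, each row can be chosen separately. The partial order therefore involves no measures, approximations or linear algebra, and a single observation gives both the chain condition and the density of the relevant sets.

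The other ideas are borrowed. Finite conditions with promises about finitely many sets go back to almost disjoint coding \cite{MS}. Our formula for the isomorphism is an explicit version of the diagonal principle of Castillo and Moreno \cite{CM}, which plays the same role in \cite{sailing}. Part (c) is proved by the count of operators suggested in \cite[7.4]{marcpol} and carried out in \cite[Section 5]{sailing}, shortened by comparing subspaces of $\ell_\infty$ instead of homeomorphism types.

None of these results is assumed below. The only theorems needed for Theorem \ref{main} are the Stone--Weierstrass and Riesz representation theorems.

\section{Preliminaries on almost disjoint families}

\subsection{The compactum and its sequence space}
A family $\cA$ of infinite subsets of $\omega$ is \emph{almost disjoint} if distinct members have finite intersection. Topologize $\Psi_\cA=\omega\cup\cA$ by making the points of $\omega$ isolated and giving $A\in\cA$ the basic neighborhoods $\{A\}\cup(A\setminus F)$, with $F\sub\omega$ finite. Then $K_\cA=\Psi_\cA\cup\{\infty\}$ is the one-point compactification of $\Psi_\cA$.

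Following Johnson and Lindenstrauss \cite{JL}, we work inside $\ell_\infty$, with the space
\[ X_\cA=\overline{\operatorname{span}}\,\big(c_0\cup\{1_A: A\in\cA\}\big).\]
If $B\in\cA$, then every $x\in X_\cA$ has a limit along $B$. If $B$ is an infinite set meeting each member of $\cA$ in a finite set, then every $x\in X_\cA$ tends to $0$ along $B$. Both facts are clear for the generators, and they pass to linear combinations and uniform limits. The next lemma is standard.

\begin{lemma}\label{basic}
$C(K_\cA)\simeq X_\cA\simeq X_\cA\oplus c_0$.
\end{lemma}

\begin{proof}
The indicators of the compact open sets $\{n\}$ and $\{A\}\cup A$ span a subalgebra of $C_0(\Psi_\cA)$, because $\cA$ is almost disjoint. This subalgebra separates points and vanishes nowhere, so it is dense by the Stone--Weierstrass theorem. As $\omega$ is dense in $\Psi_\cA$, restriction to $\omega$ is an isometry of $C_0(\Psi_\cA)$ onto $X_\cA$. Thus $C(K_\cA)\simeq X_\cA\oplus\R$.

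If $\cA=\emptyset$, then $X_\cA=c_0$. Otherwise fix $A\in\cA$. The map
\[ x\longmapsto \Big(x-\lim_{n\in A}x(n)\Big)\cdot 1_A\]
is a bounded projection of $X_\cA$ onto $c_0(A)$. In either case $X_\cA\simeq Y\oplus c_0$ for some $Y$. Since $c_0\oplus\R\simeq c_0\simeq c_0\oplus c_0$, it follows that $X_\cA\oplus\R\simeq X_\cA\simeq X_\cA\oplus c_0$.
\end{proof}

For finite $\cA$ we have $X_\cA\simeq c_0\oplus\R^{|\cA|}\simeq c_0$, so (a) and (b) are trivial. From now on $\kappa$ is infinite.

\subsection{Martin's axiom}
In a partial order, $q\le p$ is read as ``$q$ extends $p$''. The order is \emph{ccc} if every uncountable subset contains two elements with a common extension. A subset is \emph{dense} if it contains an extension of every element. The axiom $\MA(\kappa)$ says that, given at most $\kappa$ dense subsets of a nonempty ccc order, there is a set $\cG$ which meets all of them and in which any two elements have a common extension belonging to $\cG$; see \cite{kunen}.

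\section{Problems 3 and 4 via two-point sets}

We identify $n\in\omega$ with $\{0,\dots,n-1\}$ and write $|s|$ for the length of a finite sequence $s$.

\begin{lemma}\label{two}
Assume $\MA(\kappa)$. Let $\{A_\alpha:\alpha<\kappa\}$ and $\{B_\alpha:\alpha<\kappa\}$ be almost disjoint families, listed without repetitions. Then there are sets $r(n)\sub\omega\setminus n$, for $n\in\omega$, with at most two elements each, such that for every $\alpha<\kappa$
\[ |r(n)\cap A_\alpha|=1_{B_\alpha}(n)\quad\text{for all but finitely many } n.\]
\end{lemma}

\begin{proof}
Let $\bP$ be the set of pairs $(s,F)$ such that
\begin{enumerate}[(i)]
\item $s$ is a finite sequence of sets $s(n)\sub\omega\setminus n$ with at most two elements each;
\item $F\sub\kappa$ is finite, and each $n\ge|s|$ lies in $B_\alpha$ for at most one $\alpha\in F$.
\end{enumerate}
Put $(t,G)\le(s,F)$ if $t$ extends $s$, $G\supseteq F$, and
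\begin{equation}\label{promise}
|t(n)\cap A_\alpha|=1_{B_\alpha}(n)\quad\text{whenever } \alpha\in F \text{ and } |s|\le n<|t|.
\end{equation}
This is a partial order, and $(\emptyset,\emptyset)\in\bP$.

\medskip
\noindent\textbf{Claim.} \emph{Any two conditions $(s,F)$ and $(s,G)$ with the same first coordinate have a common extension $(t,F\cup G)$ with $|t|$ as large as we wish.}

\medskip
\noindent\emph{Proof of the Claim.} Put $H=F\cup G$. Take any $m\ge|s|$ so large that $B_\alpha\cap B_\beta\sub m$ for all distinct $\alpha,\beta\in H$. We extend $s$ to a sequence $t$ of length $m$.

Let $|s|\le n<m$. By (ii), at most two indices $\alpha\in H$ satisfy $n\in B_\alpha$, namely at most one from $F$ and at most one from $G$. For each such $\alpha$ choose a point $k\ge n$ in the infinite set
\[ A_\alpha\setminus\bigcup_{\beta\in H\setminus\{\alpha\}}A_\beta,\]
and let $t(n)$ be the set of chosen points. Then $|t(n)\cap A_\alpha|=1_{B_\alpha}(n)$ for every $\alpha\in H$. The pair $(t,H)$ satisfies (i) by construction and (ii) by the choice of $m$, and it extends both conditions. The Claim is proved.

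\medskip
There are only countably many first coordinates, so the Claim shows that $\bP$ is ccc. It also shows that the sets
\[ D_{\alpha,m}=\{(t,G)\in\bP: \alpha\in G,\ |t|>m\}\qquad(\alpha<\kappa,\ m\in\omega)\]
are dense: given $(s,F)$, apply it to $(s,F)$ and the condition $(s,\{\alpha\})$.

Let $\cG$ be given by $\MA(\kappa)$ for these dense sets. The first coordinates of the members of $\cG$ are initial segments of one infinite sequence $r$. Given $\alpha<\kappa$, take $(s,F)\in\cG$ with $\alpha\in F$. For each $n\ge|s|$, the condition $(s,F)$ and a member of $\cG\cap D_{\alpha,n}$ have a common extension $(t,G)\in\cG$. Then $r(n)=t(n)$, and \eqref{promise} gives $|r(n)\cap A_\alpha|=1_{B_\alpha}(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (a) and (b)]
List $\cA=\{A_\alpha:\alpha<\kappa\}$ and $\cB=\{B_\alpha:\alpha<\kappa\}$ without repetitions, and take $r$ from Lemma \ref{two}. Define $T:\ell_\infty\to\ell_\infty$ by
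\[ Tx(n)=\sum_{k\in r(n)}x(k).\]
Since $|Tx(n)|\le2\sup_{k\ge n}|x(k)|$, the operator $T$ is bounded and maps $c_0$ into $c_0$. By the choice of $r$, we have $T1_{A_\alpha}-1_{B_\alpha}\in c_0$ for all $\alpha$. Exchanging the two families gives a bounded operator $S$ which maps $c_0$ into $c_0$ and satisfies $S1_{B_\alpha}-1_{A_\alpha}\in c_0$ for all $\alpha$. Consequently,
\begin{align*}
Tx\in X_\cB\ \text{ and }\ x-STx\in c_0&\qquad\text{for all } x\in X_\cA,\\
Sy\in X_\cA\ \text{ and }\ y-TSy\in c_0&\qquad\text{for all } y\in X_\cB,
\end{align*}
because these relations hold on the generators. We may therefore define bounded operators
\begin{align*}
U&:X_\cA\oplus c_0\to X_\cB\oplus c_0, & U(x,u)&=\big(Tx+u,\ x-S(Tx+u)\big),\\
V&:X_\cB\oplus c_0\to X_\cA\oplus c_0, & V(y,v)&=\big(Sy+v,\ y-T(Sy+v)\big).
\end{align*}
They are inverse to each other, since each of the equalities $U(x,u)=(y,v)$ and $V(y,v)=(x,u)$ is equivalent to the system
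\[ y=Tx+u,\qquad x=Sy+v.\]
Now Lemma \ref{basic} gives
\[ C(K_\cA)\simeq X_\cA\oplus c_0\simeq X_\cB\oplus c_0\simeq C(K_\cB),\]
which is (a).

For (b), let $\cB=\{A\times\{i\}:A\in\cA,\ i<2\}$. This is an almost disjoint family of size $\kappa$ on the countable set $\omega\times2$, which we identify with $\omega$. Clearly $X_\cB=X_\cA\oplus X_\cA$. By (a) and Lemma \ref{basic},
\[ C(K_\cA)\simeq C(K_\cB)\simeq X_\cA\oplus X_\cA\simeq C(K_\cA)\oplus C(K_\cA).\qedhere\]
\end{proof}

\begin{remark}
The Claim says that $\bP$ is $\sigma$-linked. Hence, as in \cite{KR}, Martin's axiom is needed only for such orders.
\end{remark}

\begin{remark}
Two points cannot be replaced by one in Lemma \ref{two}. Suppose that its conclusion holds with $|r(n)|\le1$ for all $n$. If a set $C$ almost contains $A_\alpha$, then $D=\{n:r(n)\cap C\neq\emptyset\}$ almost contains $B_\alpha$. If $C\cap A_\alpha$ is finite, so is $D\cap B_\alpha$. Thus every separation of two subfamilies of $\cA$ yields a separation of the corresponding subfamilies of $\cB$. For $\kappa=\omega_1$ this is impossible if $\cA$ is a doubled family, as in the proof of (b), and $\cB$ is a Luzin family, that is, one in which no two uncountable subfamilies are separated. Such families exist in {\sf ZFC}; see \cite{hrusak}.
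\end{remark}

\section{Counting subspaces of $\ell_\infty$}

No additional axioms are used in this section.

\begin{lemma}\label{few}
For each almost disjoint family $\cA$, at most $\con$ subspaces of $\ell_\infty$ are isomorphic to $C(K_\cA)$.
\end{lemma}

\begin{proof}
The space $K_\cA$ is the union of the discrete Borel sets $\omega$, $\cA$ and $\{\infty\}$. Compact subsets of these sets are finite, so by inner regularity every Radon measure on $K_\cA$ is concentrated on a countable set. By the Riesz representation theorem, $C(K_\cA)^*=\ell_1(K_\cA)$, and this space has cardinality at most $\con^\omega=\con$.

An operator $C(K_\cA)\to\ell_\infty$ is determined by its sequence of coordinate functionals, so there are at most $\con^\omega=\con$ such operators. Every subspace of $\ell_\infty$ isomorphic to $C(K_\cA)$ is the range of one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (c)]
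Fix an almost disjoint family $\cM$ of size $\con$, for instance the branches of the countable tree $2^{<\omega}$. It has $2^\con$ subfamilies $\cA$ of size $\con$. If $B\in\cM\setminus\cA$, then every element of $X_\cA$ tends to $0$ along $B$, so $1_B\notin X_\cA$. Hence $\cA=\{B\in\cM:1_B\in X_\cA\}$, and these subfamilies give $2^\con$ distinct subspaces $X_\cA$ of $\ell_\infty$.

By Lemmas \ref{basic} and \ref{few}, each isomorphism class contains at most $\con$ of these subspaces. Since $2^\con>\con$, the spaces $X_\cA\simeq C(K_\cA)$ represent $2^\con$ classes. There cannot be more, as there are only $2^\con$ families of subsets of $\omega$.
\end{proof}

\end{document}
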